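\documentclass[a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[totalwidth=17cm,totalheight=22cm]{geometry}
\usepackage[T1]{fontenc}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\QF}{{\mathcal{QF}}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\St}{\tilde{S}}
\newcommand{\dr}{\partial}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\Rot}{\operatorname{Rot}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{df}[prop]{Definition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\begin{document}

\title{A short proof of double uniformization\\ for quasifuchsian manifolds with particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lecuire and Schlenker proved that quasifuchsian manifolds with particles of given angles less than $\pi$ are parameterized by their two marked conformal structures at infinity. We give a short proof of this theorem, which uses neither infinitesimal rigidity nor the geometry of the boundary of the convex core. A volume count bounds the Schwarzian derivative at infinity, and this makes the parameterization proper. For fixed angles it is also holomorphic, so it has a degree to which every preimage contributes positively. The degree does not depend on the angles, and it is one for orbifolds.

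\bigskip
\begin{center}{\bf R\'esum\'e}\end{center}

Nous donnons une preuve courte du th\'eor\`eme de double uniformisation de Lecuire et Schlenker pour les vari\'et\'es quasifuchsiennes \`a particules. Elle repose sur une borne de la d\'eriv\'ee schwarzienne \`a l'infini et sur un calcul de degr\'e, et ne fait pas appel \`a la rigidit\'e infinit\'esimale.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Manifolds with particles}

\paragraph{The non-singular case.}
By a theorem of Bers \cite{bers}, any two conformal structures on a closed surface $S$ of genus at least $2$ appear at infinity for exactly one quasifuchsian metric on $S\times\R$. This paper is about the version of that theorem, due to Lecuire and Schlenker \cite{LS}, in which cone singularities join the two ends.

\paragraph{Cone singularities.}
For $\alpha>0$, let $V_\alpha$ be $\C\times(0,\infty)$ with the metric
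$$ \frac{|d(w^\alpha)|^2+dt^2}{t^2}~. $$
Thus $V_1=H^3$, and $V_\alpha$ has cone angle $2\pi\alpha$ along its \emph{axis} $\{w=0\}$. A \emph{hyperbolic cone-manifold} is a connected oriented $3$-manifold $M$ with a complete length metric locally isometric to these models. Its regular part is written $M_r$. Geodesics are locally minimizing curves. When the cone angles are less than $2\pi$, a geodesic with a singular interior point lies in the singular locus. A subset is \emph{convex} if it contains every geodesic segment whose endpoints it contains.

\begin{df}
A non-compact hyperbolic cone-manifold is {\bf convex co-compact with particles} if it has a non-empty compact convex subset, and if its singular curves (the {\bf particles}) are infinite lines with angles less than $\pi$.
\end{df}

\paragraph{The quasifuchsian space.}
Fix a closed oriented surface $S$ and distinct points $x=(x_1,\dots,x_n)$ on it, with $n\geq 4$ if $S$ is a sphere. We assume $n\geq 1$, since $n=0$ is the case treated by Bers. A metric on $S\times\R$ is \emph{quasifuchsian with particles} if it is convex co-compact with particles $\{x_i\}\times\R$. We write $\QF_{S,x}$ for the set of isotopy classes of such metrics, and $\QF_{S,x,\theta}$ for the subset where the angles are $\theta=(\theta_1,\dots,\theta_n)\in(0,\pi)^n$. Isotopies always preserve the particles, and we put $\alpha_i=\theta_i/2\pi$.

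The topology is the bilipschitz one. It is defined by the pseudo-distance $\inf\log L$, taken over $L$-bilipschitz homeomorphisms isotopic to the identity. Asking for bilipschitz convergence only on compact sets gives the same convergent sequences, see Corollary \ref{cr:charts}.

\subsection{Double uniformization}

\paragraph{The statement.}
Each end of a quasifuchsian manifold with particles is bounded at infinity by a copy of $S$, with a conformal structure marked by the $x_i$ (see Section \ref{ssc:boundary}). This gives two points $\tau_+,\tau_-$ in the Teichm\"uller space $\cT_{S,x}$ of $(S,x)$. Our goal is a new proof of the following theorem.

\begin{thm}[Lecuire--Schlenker] \label{tm:main}
For every $\theta\in(0,\pi)^n$, the map
$$ \Phi_\theta=(\tau_+,\tau_-):\QF_{S,x,\theta}\rightarrow \cT_{S,x}\times\cT_{S,x} $$
is a homeomorphism.
\end{thm}

The proof shows that $\Phi_\theta$ is biholomorphic, when $\QF_{S,x,\theta}$ has the complex structure given by the holonomy and each surface at infinity is oriented as a boundary.

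\paragraph{Compactness.}
The geometric content lies in the next statement, where the angles are allowed to vary.

\begin{prop} \label{pr:proper}
The map $\Phi=(\theta,\tau_+,\tau_-):\QF_{S,x}\rightarrow(0,\pi)^n\times\cT_{S,x}\times\cT_{S,x}$ is proper.
\end{prop}

\subsection{Outline of the proof}

\paragraph{The original argument.}
In \cite{LS}, $\Phi$ is shown to be a covering with one sheet. That it is a local homeomorphism is the main theorem of Moroianu and Schlenker \cite{MS}, proved by $L^2$ methods on a singular non-compact manifold. Properness is obtained through the boundary of the convex core. It takes estimates on bending and grafting, the earthquake theorem for cone surfaces, a uniform separation of the particles, a Margulis lemma and area bounds for annuli. We use none of these results.

\paragraph{Rigidity from compactness.}
A proper holomorphic map between manifolds of equal dimension, with finite fibers, has a degree which counts each preimage with a positive multiplicity. If the degree is one, the map is bijective. So there is no need to know beforehand that $\Phi_\theta$ is locally injective. It is enough to move the angles to $2\pi/3$ and to read the degree from the classical theorem.

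\paragraph{Compactness from half-spaces.}
Disjoint round disks at infinity bound disjoint half-spaces. If the Schwarzian derivative at infinity were large, too many disjoint half-spaces would enter a single unit ball. The projective structures at infinity therefore subconverge, and both ends are covered by a fixed finite pattern of half-spaces. Their complement is convex, and thinness of quadrilaterals in a branched cover bounds its diameter.

\paragraph{Earlier work.}
Moving the angles to orbifold values is the plan proposed in \cite{MS} and carried out in \cite{LS}. We also follow \cite{LS} in passing to a negatively curved branched cover, and in extracting limits with a theorem of Boileau and Porti \cite{BP}. Without particles, Baba \cite{baba} has reproved the theorem of Bers by studying a holomorphic branched covering. Dular and Schlenker \cite{DS} use properness and analyticity, in place of infinitesimal rigidity, for the bending lamination.

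For cone-manifolds singular along closed curves, embedded half-spaces were used by Bromberg \cite[Section 3]{bromberg}, and an analog of Nehari's bound \cite{nehari} was proved by Bridgeman and Bromberg \cite[Section 3]{BB}. The rescaling in Lemma \ref{lm:nehari} is in the style of Zalcman \cite{zalcman}. Comparing a developing map of large Schwarzian derivative with the exponential is also a known idea, see \cite{dumas,baba}. Lemma \ref{lm:irred} adapts the classical obstruction to affine structures \cite{gunning}, and Section \ref{se:local} is a form of the Ehresmann--Thurston principle \cite{CEG}.

\paragraph{What follows.}
Section \ref{se:background} states the results that we quote. Section \ref{se:ends} deals with half-spaces and the Schwarzian derivative, and Section \ref{se:local} builds coordinates on $\QF_{S,x}$. Proposition \ref{pr:proper} is proved in Section \ref{se:compact}, and Theorem \ref{tm:main} in Section \ref{se:degree}.

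\section{Background} \label{se:background}

Besides the theorem of Bers and textbook material, we rely only on the statements of this section.

\subsection{The boundary at infinity} \label{ssc:boundary}

From \cite{MS} we take the description of the ends, which is what defines $\tau_\pm$. It is independent of the rigidity theorem of that paper.

\begin{prop}[{\cite[Section 3.2 and Lemma A.11]{MS}}] \label{pr:ends}
Let $M$ be convex co-compact with particles, and let $K\subset M$ be non-empty, compact and convex. The normal exponential map of $K$ is a homeomorphism onto $M\setminus K$, and the singular locus of $M\setminus K$ consists of normal rays. Adding the endpoints of the normal rays yields a compact manifold with boundary $\Mb=M\cup\dr M$, locally modeled on the spaces $V_\alpha\cup\{t=0\}$.
\end{prop}

Continuing a map along the normal rays gives the following consequence.

\begin{cor} \label{cr:extend}
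Let $K\subset M$ and $K'\subset M'$ be as above. An isometry from a neighborhood of $K$ to a neighborhood of $K'$, sending $K$ onto $K'$, agrees near $K$ with an isometry from $M$ to $M'$.
\end{cor}

The surface $\dr M$ carries a \emph{projective structure with cone points}. This means a complex structure, together with a compatible $\C P^1$-structure away from the endpoints of the particles. Near an endpoint of angle $2\pi\alpha$, the function $w^\alpha$ is a projective coordinate for some holomorphic coordinate $w$ centered there.

When $M$ is quasifuchsian we identify $\Mb$, after an isotopy, with $S\times[-\infty,\infty]$. We use the following consequence of Waldhausen's theorems \cite{waldhausen}. A homeomorphism of $S\times[-\infty,\infty]$ which preserves the orientation, each boundary component and each particle is isotopic to $\phi\times\mathrm{id}$. The mapping class $\phi$ of $(S,x)$ can be read on either boundary component, or on the fundamental group of the regular part.

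\subsection{Geometric limits}

Pointed cone-manifolds $(M_k,p_k)$ \emph{converge geometrically} to $(M,p)$ if there are $R_k\to\infty$, $L_k\to1$ and $L_k$-bilipschitz embeddings $h_k:B(p,R_k)\to M_k$ which preserve both regular and singular points and satisfy $d(h_k(p),p_k)\to0$. The images then contain larger and larger balls around $p_k$, and the cone angles converge. We use the cone-manifold version of Gromov's compactness theorem.

\begin{thm}[{\cite[Chapter 3]{BP}}] \label{tm:BP}
Let $\omega>0$. Let $(M_k,p_k)$ be pointed hyperbolic cone-manifolds with cone angles in $[\omega,\pi]$, such that $B(p_k,1)$ is isometric to a unit ball of $H^3$. Then a subsequence converges geometrically to a pointed hyperbolic cone-manifold.
\end{thm}

\subsection{A branched cover} \label{ssc:cover}

Let $M\in\QF_{S,x,\theta}$, and let $m\geq3$ be an integer with $m\theta_i\geq2\pi$ for all $i$. The orbifold $S$ with a point of order $m$ at each $x_i$ is hyperbolic. Let $\St$ be its universal cover and $G$ the deck group. The metric of $M$ lifts to
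$$ X=\St\times\R~, $$
which is complete, simply connected, and has cone angles at least $2\pi$. Hence $X$ is CAT$(-1)$, see \cite[Chapters II.3--II.5]{BH}. In particular:
\begin{itemize}
\item two points of $X$ are joined by a unique geodesic, which depends continuously on them;
\item each side of a geodesic quadrilateral lies within $2\log(1+\sqrt2)<2$ of the other three;
\item a closed, connected, locally convex subset of $X$ is convex \cite[II.4.14]{BH}.
\end{itemize}
For a sequence $M_k$ with angles bounded below we use a single $m$, and call the covers $X_k$.

\section{The geometry of the ends} \label{se:ends}

In Sections \ref{ssc:half} and \ref{ssc:nehari}, $\Mb$ is any compact connected oriented manifold with boundary locally modeled on the spaces $V_\alpha\cup\{t=0\}$, $\alpha\leq1$. Its interior $M$ is then complete.

\subsection{Half-spaces} \label{ssc:half}

Put $H_\alpha(r)=\{(w,t)\in V_\alpha~:~|w|^{2\alpha}+t^2<r^2\}$. The \emph{half-space} $H_\alpha=H_\alpha(1)$ is bounded at infinity by the unit disk $\D$.

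\begin{df}
A {\bf round disk} in a projective surface with cone points is a holomorphic embedding $\iota$ of $\D$ for which $w^\alpha$ is a projective coordinate. Either $\alpha=1$ and the image has no cone point, or $\iota(0)$ is its only cone point and has angle $2\pi\alpha$.
\end{df}

\begin{lemma} \label{lm:half}
Every round disk $\iota:\D\to\dr M$ extends to a unique locally isometric embedding $\iota:H_\alpha\to M$. Disjoint round disks bound disjoint half-spaces.
\end{lemma}

\begin{proof}
In the charts of $\Mb$, the Poincar\'e extension continues $\iota$ to a local isometry near each point of $\D$. Such continuations are unique on connected open sets. Let $r\leq1$ be the largest radius such that $\iota$ extends to a local isometry of $H_\alpha(r)$, and suppose that $r<1$. By completeness, $\iota$ extends continuously to the plane $P$ bounding $H_\alpha(r)$. Let $Z\subset P$ be the set of regular points with singular image. The map continues as a local isometry across each point of $P\setminus Z$, including the singular point of $P$ if there is one. It also continues across the circle at infinity of $P$, which lies in $\D$. So $Z$ is compact, and it is non-empty because $r$ is maximal.

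Let $y\in Z$. A small half-ball of $H_\alpha(r)$ centered at $y$ is sent into $M_r$. Developing its image, we get an isometry of $H^3$ which takes $y$ to the axis and the open half-ball to the complement of the axis. The preimage of the axis must then be tangent to $P$. Hence $Z$ contains a geodesic segment with $y$ in its interior. This is impossible at a point of $Z$ farthest from $(0,r)$. So $r=1$.

At a regular point of $H_\alpha$, the directions whose geodesic ray stays in the regular part of $H_\alpha$ and ends in $\D$ fill more than half of the unit sphere, in measure. Suppose that $\iota(y)=\iota'(y')$ for two round disks $\iota,\iota'$. Since the maps are open, we may move $y$ and $y'$ slightly and assume them regular. Some ray of $M$ is then the image both of such a ray from $y$ and of such a ray from $y'$. Its endpoint lies in both disks, which proves the second assertion. If $\iota=\iota'$, the two rays end at the same point of $\D$, near which $\iota$ is injective. They therefore coincide, and $y=y'$.
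\end{proof}

\begin{cor} \label{cr:depth}
Let $H^1,\dots,H^l\subset M$ be the half-spaces over finitely many round disks covering $\dr M$. The {\bf depth function} $\delta=\max_j d(\cdot,M\setminus H^j)$ is $1$-Lipschitz and convex along geodesics. Its zero set $M\setminus\bigcup_jH^j$ is compact and convex.
\end{cor}

\begin{proof}
On $H^j$, the function $d(\cdot,M\setminus H^j)$ is the distance to the boundary plane in the model. After developing, it is the distance to a plane of $H^3$. So along a geodesic it is continuous, non-negative, and convex wherever it is positive, hence convex. The zero set of $\delta$ is compact because the half-spaces and their disks form an open neighborhood of $\dr M$ in $\Mb$.
\end{proof}

This convex set is non-empty when the disks are small, so we also have a converse to Proposition \ref{pr:ends}.

\subsection{A bound on the Schwarzian derivative} \label{ssc:nehari}

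\begin{lemma} \label{lm:nehari}
There is a universal constant $C$ as follows. Let $\D$ be holomorphically embedded in $\dr M$ away from the cone points, and let $q$ be the Schwarzian derivative of a developing map $f:\D\to\C P^1$. Then $|q(0)|\leq C$.
\end{lemma}

\begin{proof}
Suppose that there are examples $M_k,f_k,q_k$ with $|q_k(0)|\to\infty$. Let $z_k$ maximize $(\frac12-|z|)^2|q_k(z)|$ over $|z|\leq\frac12$. Put $d_k=\frac12-|z_k|$, and choose $\lambda_k\in\C$ with $\lambda_k^2q_k(z_k)=-\frac12$. Then $\lambda_k/d_k\to0$, and for $|\lambda_kz|<d_k$,
$$ |\lambda_k^2\,q_k(z_k+\lambda_kz)|\leq\frac12\left(1-\frac{|\lambda_kz|}{d_k}\right)^{-2}~. $$
By the theorems of Montel and Liouville, $\lambda_k^2q_k(z_k+\lambda_kz)$ tends to the constant $-\frac12$, which is the Schwarzian derivative of $e^z$. After composing $f_k$ with a M\"obius map, $F_k(z)=f_k(z_k+\lambda_kz)$ therefore tends to $e^z$ locally uniformly on $\C$.

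Let $v(r)$ be the volume of a ball of radius $r$ in $H^3$, and fix an integer $N>v(3)/v(1)$. Choose $y_0=(w,t)\in H^3$ within distance $1/(4N)$ of the point $(0,1)$, with $\operatorname{Re}w>0$ and $\operatorname{Im}w>0$. Choose a Euclidean disk $E$, relatively compact in the right half-plane, so large that $y_0$ lies in the half-spaces over both $E$ and $iE$. Put $E_j=i^jE$ and $y_j=(i^jw,t)$. The half-space over $E_j$ contains $y_{j-1}$ and $y_j$, and $d(y_{j-1},y_j)\leq 1/(2N)$.

The exponential has an inverse branch on $E_j$ with image $\log E+ij\pi/2$. Consecutive branches agree on $E_j\cap E_{j+1}$, and for even $j$ the images have pairwise disjoint closures. For large $k$, $F_k$ has inverse branches on $E_0,\dots,E_{2N}$ with the same two properties. These are round disks of $\dr M_k$, and Lemma \ref{lm:half} extends them to embeddings $\iota_0,\dots,\iota_{2N}$ of half-spaces. By uniqueness of continuation, $\iota_j(y_j)=\iota_{j+1}(y_j)$. So all the points $\iota_j(y_j)$ are within distance $1$ of $p=\iota_0(y_0)$.

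The $N+1$ half-spaces of even index are disjoint, and each contains a hyperbolic unit ball lying in $B(p,3)$. But $B(p,3)$ has volume at most $v(3)$. Indeed, minimizing geodesics between regular points avoid the singular locus, so the regular part of $B(p,3)$ is the locally isometric image of a subset of a hyperbolic ball of radius $3$. This contradicts the choice of $N$.
\end{proof}

\subsection{The holonomy at infinity}

\begin{lemma} \label{lm:irred}
The holonomy of a projective structure on $S$ with cone angles $\theta_i<\pi$ at the $x_i$ preserves no point and no pair of points of $\C P^1$. In particular it is irreducible, and its centralizer in $PSL_2(\C)$ is trivial.
\end{lemma}

\begin{proof}
Suppose that the holonomy fixes $\infty$, and let $f$ be the developing map. Then $df$ is defined on $S$ up to constant factors. If $\omega\neq0$ is a meromorphic $1$-form, $d\log(df/\omega)$ is a meromorphic $1$-form on $S$. By the residue theorem, the orders of $df$ add up to $-\chi(S)$. The order is $0$ or $-2$ at a regular point. At $x_i$ the local monodromy fixes $\infty$, so $f=aw^{\pm\alpha_i}+b$ and the order is $\pm\alpha_i-1$. Therefore
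$$ \chi(S)\geq\sum_i(1-\alpha_i)>n/2~, $$
which our assumptions on $(S,x)$ exclude.

An element exchanging two points has order $2$, and the local monodromies do not. An invariant pair would thus be fixed pointwise on an unbranched cover of $S$ of degree at most $2$, and the same inequality would follow.
\end{proof}

\section{Local deformations} \label{se:local}

We check here that the holonomy provides coordinates on $\QF_{S,x}$, in which $\Phi_\theta$ is holomorphic. Let $(M,g)$ be convex co-compact with particles, of any topological type. Let $\rho:\pi_1(M_r)\to PSL_2(\C)$ be its holonomy. Its developing map $\dev$ sends the universal cover of the regular part of $\Mb$ to $H^3\cup\C P^1$. A representation $\rho'$ close to $\rho$ is \emph{admissible} if it sends the meridian of each particle to a rotation. We call $\theta_i'$ the angle of this rotation, which is close to $\theta_i$.

\subsection{Realizing nearby holonomies}

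\begin{lemma} \label{lm:deform}
Each admissible $\rho'$ close enough to $\rho$ is the holonomy of a convex co-compact metric $g_{\rho'}$ on $M$ with particles of angles $\theta_i'$, where $g_\rho=g$. This metric (in the bilipschitz topology), its developing map and its conformal structure at infinity depend continuously on $\rho'$. The conformal structure is holomorphic along holomorphic families of $\rho'$ with constant angles.
\end{lemma}

\begin{proof}
Since $M_r$ is parallelizable, $\rho$ lifts to $SL_2(\C)$, and so do the nearby $\rho'$. We look for a new developing map of the form $\dev_{\rho'}(y)=u(y)\cdot\dev(y)$, where $u$ is a function with values in $2\times2$ matrices such that
\begin{equation} \label{eq:equiv}
u(\gamma y)=\rho'(\gamma)\,u(y)\,\rho(\gamma)^{-1}~.
\end{equation}
This condition is linear in $u$, so solutions can be patched together.

Choose disjoint tubes around the closures of the particles in $\Mb$, and cutoff functions $\beta_i$ supported in the $i$-th tube and equal to $1$ near its core. On one lift of the regular part of this tube, let $\varphi$ be the angular coordinate. The meridian $c_i$ adds $\theta_i$ to $\varphi$, and $\rho(c_i)=\pm\Rot(\theta_i)$, where $\Rot$ is the one-parameter group of rotations about the developed particle. As the eigenvalues are distinct, $\rho'(c_i)=\pm a_i\Rot(\theta_i')a_i^{-1}$, with $a_i$ holomorphic in $\rho'$ and equal to $I$ at $\rho$. The function
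$$ u_i=a_i\Rot\big((\theta_i'/\theta_i-1)\varphi\big) $$
satisfies (\ref{eq:equiv}) for $\gamma=c_i$, and we extend it by (\ref{eq:equiv}) to the other lifts of the tube. Choose a smooth compactly supported function $\eta$ on the universal cover with $\sum_\gamma\eta(\gamma^{-1}y)=1-\sum_i\beta_i(y)$, and put
$$ u(y)=\sum_i\beta_i(y)u_i(y)+\sum_\gamma\eta(\gamma^{-1}y)\,\rho'(\gamma)\rho(\gamma)^{-1}~. $$
Then $u$ satisfies (\ref{eq:equiv}), and $u=I$ when $\rho'=\rho$.

Near the $i$-th particle, $\dev_{\rho'}$ is the model developing map with $\varphi$ multiplied by $\theta_i'/\theta_i$. The rest of $\Mb$ is compact. There, $u$ is invertible, and in charts $\dev_{\rho'}$ is $C^1$-close to $\dev$ and preserves $\{t=0\}$. So $\dev_{\rho'}$ gives $\Mb$ a new atlas modeled on the $V_\alpha\cup\{t=0\}$, whose metric $g_{\rho'}$ varies continuously in the bilipschitz topology. It is convex co-compact by Corollary \ref{cr:depth}.

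The new conformal structure on $\dr M$ has Beltrami coefficient $\bar\dr\dev_{\rho'}/\dr\dev_{\rho'}$ with respect to the old one. As an element of $L^\infty$, this is continuous in $\rho'$. It is holomorphic when the angles are constant, because $u$ is. The projection from Beltrami coefficients to Teichm\"uller space is holomorphic, and the lemma follows.
\end{proof}

\subsection{Recognizing nearby manifolds}

\begin{lemma} \label{lm:stable}
Let $M_k\in\QF_{S,x}$ have angles bounded below. Suppose that $(M_k,p_k)$ converges geometrically, through orientation-preserving maps $h_k$, to a convex co-compact manifold with particles $(M,p)$. Suppose also that, for some $R$, the preimage of $B(p_k,R)$ in $X_k$ is connected for all $k$.

Then the holonomies of the $M_k$, pulled back by $h_k$, have conjugates $\rho_k$ tending to $\rho$. For large $k$ there is an isometry $(M,g_{\rho_k})\to M_k$ which acts as $h_k$ on $\pi_1(M_r)$. This remains true if the $\rho_k$ are further conjugated by elements tending to the identity.
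\end{lemma}

\begin{proof}
By the Arzel\`a--Ascoli theorem, developing maps $\dev_k$ of $M_k$ can be normalized so that $\dev_k\circ\,\tilde h_k\to\dev$ locally uniformly, where $\tilde h_k$ lifts $h_k$. Any such normalization will do. The holonomies $\rho_k$ are admissible and tend to $\rho$.

Cover $\dr M$ by finitely many small round disks, whose half-spaces lie well inside charts and far from $p$. For large $k$, slight perturbations of these are half-spaces for $g_{\rho_k}$. Their complement $K_k$ is convex for $g_{\rho_k}$, contains $B(p,R+2)$, and lies in a fixed compact set $U$. If the disks are small enough, $K_k$ also contains a fixed set of loops generating $\pi_1(M_r)$.

We first embed a neighborhood of $U$ isometrically in $M_k$. Call a ball \emph{standard} if it is isometric to a ball of some $V_\alpha$ centered on the axis, with $\alpha=1$ allowed. Cover $U$ by finitely many balls $B(y,r)$ such that $B(y,10r)$ is standard. For large $k$, $B(h_k(y),5r)$ is standard too. Indeed, on $h_k(B(y,10r))$ the distance between the developed images of a point and of $h_k(y)$ is well defined and $1$-Lipschitz, and singular points develop to the axis of the meridian. So geodesics from $h_k(y)$ of length at most $5r$ are minimizing and do not run into the singular locus. The same holds around $y$ for $g_{\rho_k}$.

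If $y$ is singular, these two standard balls have the same angle and the same developed axis, since both are determined by $\rho_k$. Moreover $\dev_{\rho_k}$ and $\dev_k\circ\,\tilde h_k$ have the same limit. Hence, whether or not $y$ is singular, there is a unique isometric embedding $\psi_k$ of $(B(y,2r),g_{\rho_k})$ in $M_k$ with a lift $\tilde\psi_k$ close to $\tilde h_k$ such that
$$ \dev_k\circ\,\tilde\psi_k=\dev_{\rho_k}~. $$
By uniqueness these embeddings fit together on a neighborhood of $U$. The resulting map $\psi_k$ is injective on balls of a fixed radius, and its distance to $h_k$ tends to $0$. So it is injective for large $k$.

The set $\psi_k(K_k)$ is connected and contains $B(p_k,R)$, so its preimage in $X_k$ is connected. This preimage is also closed and locally convex, being locally the complement of finitely many half-spaces. It is therefore convex. Geodesics of $M_k$ lift to geodesics of $X_k$, so $\psi_k(K_k)$ is convex in $M_k$. Corollary \ref{cr:extend} now gives the isometry.
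\end{proof}

\subsection{Coordinates}

\begin{cor} \label{cr:charts}
$\QF_{S,x}$ is a Hausdorff manifold. The holonomy gives it local coordinates $(\theta,s)\in\R^n\times\C^d$, where $d=2\dim_\C\cT_{S,x}$, in which $(\tau_+,\tau_-)$ is continuous, and holomorphic in $s$. Bilipschitz convergence on compact subsets of $S\times\R$, to a metric of $\QF_{S,x}$, implies convergence in $\QF_{S,x}$.
\end{cor}

\begin{proof}
Let $g\in\QF_{S,x}$ have holonomy $\rho$, and let $\Sigma$ be $S$ with small open disks around the $x_i$ removed. The group $\pi_1(M_r)=\pi_1(\Sigma)$ is free. By Lemma \ref{lm:irred}, conjugacy classes of representations near $\rho$ form a complex manifold of dimension $3n-3\chi(S)$, which we represent by a holomorphic slice through $\rho$. The traces of the meridians define a submersion of this slice to $\C^n$. Indeed its differential is the first arrow of the exact sequence
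$$ H^1(\Sigma;\operatorname{Ad}\rho)\to H^1(\dr\Sigma;\operatorname{Ad}\rho)\simeq\C^n\to H^2(\Sigma,\dr\Sigma;\operatorname{Ad}\rho)\simeq H^0(\Sigma;\operatorname{Ad}\rho)^*=0~. $$
Admissible representations are those where the traces are $\pm2\cos(\theta_i'/2)$. They therefore have coordinates $(\theta',s)$, with $s\in\C^d$ and $d=2n-3\chi(S)=2\dim_\C\cT_{S,x}$.

By Lemma \ref{lm:deform}, $\rho'\mapsto g_{\rho'}$ is a continuous local section of the holonomy map. Suppose that $g_k\to g$, possibly only on compact sets. Lemma \ref{lm:stable} applies with $h_k$ the identity, because $S\times\{0\}$ has connected preimage in $X_k$. So, for large $k$, $g_k$ is isotopic to $g_{\rho_k}$, with $\rho_k$ in the slice and $\rho_k\to\rho$. This proves the last assertion. It also shows that the holonomy map is continuous and that the image of the section is a neighborhood of $g$. The holonomy map is thus a local homeomorphism. In particular distinct points are at positive distance, so the space is Hausdorff. The regularity of $\tau_\pm$ is given by Lemma \ref{lm:deform}.
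\end{proof}

\section{Compactness} \label{se:compact}

Let $M_k=(S\times\R,g_k)$ be a sequence in $\QF_{S,x}$ such that $\Phi(g_k)$ converges to $(\theta,\tau_+,\tau_-)$, with $\theta\in(0,\pi)^n$. We have to find a convergent subsequence, and we extract subsequences freely. After isotopies, the conformal structures on $S\times\{\pm\infty\}$ have Beltrami coefficients tending uniformly to $0$ with respect to fixed representatives of $\tau_\pm$.

\subsection{Convergence at infinity}

\begin{lemma} \label{lm:proj}
Along a subsequence, the developing maps $\dev_k$ of $M_k$ can be normalized so that their restrictions to both boundary components converge, to developing maps of projective structures with cone angles $\theta$. Every point of $S\times\{\pm\infty\}$ is the center of a round disk of the limit structure which is a uniform limit of round disks of $\dr M_k$.
\end{lemma}

\begin{proof}
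Work first on one boundary component. Cover it by finitely many disks, with holomorphic coordinates for $\dr M_k$ which converge uniformly as $k\to\infty$ \cite{AB}. A disk containing some $x_i$ is taken centered at $x_i$, and contains no other marked point. Let $q_k$ be the Schwarzian derivative of the developing map in such a coordinate $z$. By Lemma \ref{lm:nehari}, $q_k$ is locally uniformly bounded away from the $x_i$. Near $x_i$ the function $z^2q_k$ is holomorphic, with value $(1-\alpha_{i,k}^2)/2$ at $0$, where $2\pi\alpha_{i,k}$ is the angle of $g_k$. It is uniformly bounded by the maximum principle. So we may assume that the $q_k$, and the $z^2q_k$ near the $x_i$, converge.

Projective coordinates are ratios of solutions of $\xi''+\frac12q_k\xi=0$. Hence suitably normalized developing maps converge, along with their holonomies. At $x_i$ the limit $\alpha_i$ is not an integer, so the Frobenius solutions $z^{(1\pm\alpha_{i,k})/2}(1+O(z))$ converge. Their ratio is $w_k^{\alpha_{i,k}}$, where the coordinates $w_k=z(1+O(z))$ converge uniformly near $0$. This gives the limit structure and the round disks.

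It remains to see that one normalization works for both components. Normalize $\dev_k$ so that it converges on the upper one. Then its holonomy $\rho_k$ tends to some $\rho$, which is irreducible by Lemma \ref{lm:irred}. Choose $a_k\in SL_2(\C)$ such that $a_k\dev_k$ converges on the lower one, so that $a_k\rho_ka_k^{-1}$ tends to some $\rho'$. If $a_k$ were unbounded, a subsequence of $a_k/\|a_k\|$ would tend to a matrix $a$ of rank one with $a\rho(\gamma)=\pm\rho'(\gamma)a$ for all $\gamma$. Its kernel would be invariant under $\rho$. So $a_k$ is bounded, and we may assume that it converges.
\end{proof}

\subsection{A bound on the diameter}

Call $H_\alpha(e^{-3})$ the \emph{deep part} of $H_\alpha$. Its points are at distance at least $3$ from the boundary plane, and it is star-shaped about the point $(0,e^{-4})$, which we call the \emph{center} of $H_\alpha$.

Among the limit disks of Lemma \ref{lm:proj}, choose finitely many whose subdisks $\{|w|^\alpha<e^{-3}\}$ cover $S\times\{\pm\infty\}$. Include at least one without cone point. For large $k$ the corresponding subdisks cover $\dr M_k$. Let $\delta_k$ be the depth function of the corresponding half-spaces of $M_k$, and let $p_k$ be the center of a fixed non-singular one. The upper half-spaces are disjoint from the lower ones by Lemma \ref{lm:half}. As $M_k$ is connected, $\delta_k$ vanishes somewhere.

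\begin{lemma} \label{lm:diam}
There is $R$ such that, for all large $k$, the ball $B(p_k,R)$ contains $\{\delta_k\leq1\}$ and has connected preimage in $X_k$.
\end{lemma}

\begin{proof}
Each lift $E\subset\St\times\{\pm\infty\}$ of a chosen limit disk determines a half-space of $X_k$. Let $o_k(E)$ be its center. We claim that for any two lifts $E$ and $E'$,
\begin{equation} \label{eq:centers}
d(o_k(E),o_k(E'))\ \mbox{ is bounded as }k\to\infty~.
\end{equation}
Suppose first that $E$ and $E'$ overlap. Near a regular point of the overlap, the two projective coordinates differ by a M\"obius map which converges as $k\to\infty$. Fix a small disk there, round in the first coordinate, and a point of the half-space over it. For large $k$ this point lies in both half-spaces, at bounded distance from both centers. Since $\St$ is connected, (\ref{eq:centers}) follows for any two lifts on the same side.

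To pass from one side to the other, take the two disks centered at the endpoints of a lift of the particle $\{x_1\}\times\R$. Both centers lie on this line, and $\dev_k$ maps the particle isometrically to a geodesic of $H^3$. On the two disks $\dev_k$ has the form $A_k^\pm(w^{\alpha_{1,k}})$, and the M\"obius maps $A_k^\pm$ converge by Lemma \ref{lm:proj}. The distance between the centers is the distance between $A_k^+(0,e^{-4})$ and $A_k^-(0,e^{-4})$, so it is bounded. This proves (\ref{eq:centers}).

Let $\tilde p_k=o_k(E_0)$ be a lift of $p_k$. The group $G$ permutes the lifted disks. By (\ref{eq:centers}), the elements of a finite generating set of $G$ move $\tilde p_k$ by a bounded distance. So the preimage of $B(p_k,R)$ is connected if $R$ is large.

Now fix a compact set $F\subset\St$ which projects onto $S$, and finitely many lifted disks whose subdisks cover $F\times\{\pm\infty\}$. Let $y\in M_k$ satisfy $\delta_k(y)\leq1$. Take $T$, depending on $k$ and $y$, so large that $y\in S\times(-T,T)$ and that $F\times\{\pm T\}$ is covered by the deep parts of the half-spaces over those disks.

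Join $(z,-T)$ to $(z,T)$ by a geodesic of $X_k$, for every $z\in\St$. This is a $G$-equivariant homotopy, so it descends to a homotopy from $S\times\{-T\}$ to $S\times\{T\}$ in $M_k$. These two surfaces are not homologous in $M_k\setminus\{y\}$, so the homotopy passes through $y$. Hence a lift $\tilde y$ lies on a geodesic $[z_-,z_+]$, with $z_\pm=(z,\pm T)$ and $z\in F$.

Let $o_\pm$ be the centers of half-spaces of our finite family whose deep parts contain $z_\pm$. Then $\tilde y$ is at distance less than $2$ from
$$ [z_-,o_-]\cup[o_-,o_+]\cup[o_+,z_+]~. $$
The depth is at least $3$ on the first and last segments, and at most $1$ at $\tilde y$. So $\tilde y$ is within $2$ of $[o_-,o_+]$. By (\ref{eq:centers}), its distance to $\tilde p_k$ is bounded independently of $k$ and $y$.
\end{proof}

\subsection{Proof of Proposition \ref{pr:proper}}

The ball $B(p_k,1)$ lies deep inside a non-singular half-space, so it is a hyperbolic ball. By Theorem \ref{tm:BP}, we may assume that $(M_k,p_k)$ converges geometrically to a cone-manifold $(M,p)$ with metric $g$, through orientation-preserving maps $h_k$. The limit is non-compact and has no closed singular curve, since the same is true of the $M_k$. Its angles are among the $\theta_i$.

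We may also assume that $\delta_k\circ h_k$ converges locally uniformly to a function $\delta$. Short pieces of a geodesic of $M$ are the only minimizing paths between their endpoints, so they are limits of geodesics of $M_k$. Therefore $\delta$ is convex along geodesics. By Lemma \ref{lm:diam}, it vanishes somewhere and is at least $1$ outside the closed ball of radius $R$ around $p$. Its zero set is thus non-empty, compact and convex, and $M$ is convex co-compact with particles.

Lemma \ref{lm:stable} now gives isometries $\phi_k:(M,g_{\rho_k})\to M_k$, where $\rho_k$ tends to the holonomy of $g$. After extraction they all match the ends and the particles in the same way. Use one of them to identify $\Mb$ with $S\times[-\infty,\infty]$. Then $g_{\rho_k}\to g$ in $\QF_{S,x}$, and $g_k=\phi_k\cdot g_{\rho_k}$, where $\phi_k$ is now a mapping class of $(S,x)$. Both $\tau_+(g_{\rho_k})$ and $\phi_k\cdot\tau_+(g_{\rho_k})=\tau_+(g_k)$ converge. The mapping class group acts properly discontinuously on $\cT_{S,x}$, so along a subsequence $\phi_k$ is a fixed class $\phi$. Then $g_k\to\phi\cdot g$. \qed

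\section{Prescribing the conformal structures} \label{se:degree}

\subsection{The degree}

We recall a basic property of holomorphic maps, see \cite[Chapter 5]{GH}. Let $B\subset\C^d$ be a ball, let $F$ be holomorphic near $\overline B$ with values in $\C^d$, and let $b\notin F(\dr B)$. The Brouwer degree of $F|_B$ at $b$ is the sum of the \emph{multiplicities} of the points of $F^{-1}(b)\cap B$. These are positive integers, equal to $1$ exactly where $dF$ is invertible.

\begin{lemma} \label{lm:degree}
The fibers of $\Phi$ are finite. The number of points of $\Phi_\theta^{-1}(\tau_+,\tau_-)$, counted with multiplicity, does not depend on $(\theta,\tau_+,\tau_-)$.
\end{lemma}

\begin{proof}
By Corollary \ref{cr:charts} and Proposition \ref{pr:proper}, a fiber is a compact analytic subset of the complex manifold $\QF_{S,x,\theta}$. The holomorphic functions $\tr^2\rho(\gamma)$ are locally constant on it, by the maximum principle. So local lifts of the holonomy to $SL_2(\C)$ have locally constant character. Being irreducible, they have locally constant conjugacy class. Since the holonomy is a local coordinate, the fiber is discrete, hence finite.

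Fix $b_0=(\theta,\tau_+,\tau_-)$. Choose disjoint small coordinate neighborhoods $\Theta\times B_j$ of the points of $\Phi^{-1}(b_0)$, with $B_j$ a ball of $\C^d$. By properness, they contain the whole fiber over every $b$ close to $b_0$; in particular, if the fiber over $b_0$ is empty, so are the nearby ones. The Brouwer degree on each $B_j$ is unchanged by a small variation of the angles and of the target point. The count is therefore locally constant on the connected space $(0,\pi)^n\times\cT_{S,x}\times\cT_{S,x}$.
\end{proof}

\subsection{Proof of Theorem \ref{tm:main}}

We compute this number when all the angles are $2\pi/3$. In that case $S$ has a hyperbolic orbifold metric $h$ with these angles, and $dt^2+\cosh^2(t)h$ belongs to $\QF_{S,x,\theta}$. So the number is at least $1$.

Let $g,g'\in\QF_{S,x,\theta}$ have the same image under $\Phi_\theta$. After an isotopy, they induce the same conformal structures on $S\times\{\pm\infty\}$. Lift them to $S'\times\R$, where $S'$ is a closed surface which is a finite regular cover of the orbifold. The lifts are non-singular quasifuchsian metrics with the same conformal boundary. By the theorem of Bers, they differ by an isometry isotopic to the identity. At infinity this isometry is a conformal automorphism isotopic to the identity, so it is the identity there. An isometry is determined by its boundary values, so this one commutes with the deck group. It descends to an isometry from $g$ to $g'$ which is the identity at infinity, and $g=g'$ in $\QF_{S,x,\theta}$. Thus $\Phi_\theta$ is injective. Counting over a regular value, which exists by Sard's theorem, we see that the number is at most $1$.

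By Lemma \ref{lm:degree}, for every $\theta\in(0,\pi)^n$, each fiber of $\Phi_\theta$ is a single point of multiplicity one. So $\Phi_\theta$ is a holomorphic bijection with invertible differential. It is biholomorphic, and in particular a homeomorphism. \qed

\section{Some remarks}

\paragraph{Local rigidity.}
The map $\Phi$ is a proper continuous bijection between manifolds, hence a homeomorphism. In the quasifuchsian case, the local parameterization theorem of \cite{MS} is thus a consequence of the proof. The results of \cite{MS} also cover other topological types and singular graphs, which are not treated here. Nor have we reproved the theorems of \cite{LS} on the bending lamination and the induced metric of the boundary of the convex core.

\paragraph{Larger angles.}
Lecuire and Schlenker ask whether their theorem holds for angles less than $2\pi$. Lemmas \ref{lm:half} and \ref{lm:nehari} are valid in that range. The bound $\pi$ is used in Proposition \ref{pr:ends}, in Lemma \ref{lm:irred}, and above all in Theorem \ref{tm:BP}, where it keeps the particles from colliding.

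\end{document}
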